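\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Assump}[Th]{Assumption}

\title{The incompressible limit of a model of tissue growth\\ with two different mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two cell populations that respond to a common pressure with different mobilities. In every dimension, we prove that as the pressure law becomes stiff, vanishing viscosity solutions converge along subsequences to a weak solution of a two-phase Hele-Shaw problem, with strong convergence of the pressure gradient. The compactness comes from a one-parameter family of estimates of Aronson-B\'enilan type. The same estimates show that, in the limit, the populations mix instantly at any interface that violates the Saffman-Taylor condition.
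\end{abstract}

\section{Introduction}

This paper concerns the incompressible limit, $m\to\infty$, of the system
\begin{equation}\label{eq:system}
\partial_t u_i=\mu_i\nabla\cdot\Big(\frac{u_i}{a(x,t)}\nabla p\Big)+R_i,
\qquad R_i=\sum_{k=1}^2\Phi_{ik}(x,t,p)\,u_k,\qquad i=1,2,
\end{equation}
on $\R^d\times(0,T)$, in which the pressure is determined by the total density through
\begin{equation}\label{eq:law}
p=\rho^m,\qquad \rho=u_1+u_2,\qquad m\ge2 .
\end{equation}
Here $u_1$ and $u_2$ are the densities of two cell populations, and the constants $0<\mu_1<\mu_2$ are their mobilities. The coefficient $a$ describes the medium, and the rates $\Phi_{ik}$ describe growth, death, and changes of type. (See Section \ref{ss:assumptions} for the hypotheses.)

With $a\equiv1$ and only one population dividing, this is the model of Lorenzi, Lorz, and Perthame \cite{LLP} for a tumor invading healthy tissue. Formally, as $m\to\infty$ the equations \eqref{eq:system} persist and \eqref{eq:law} turns into
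\begin{equation}\label{eq:graph}
\rho\le1,\qquad p\ge0,\qquad (1-\rho)\,p=0\quad\text{almost everywhere.}
\end{equation}
The pressure should then obey the complementarity relation
\begin{equation}\label{eq:compl}
p\left(\nabla\cdot\Big(\frac{\mu_1u_1+\mu_2u_2}{a}\nabla p\Big)+R_1+R_2\right)=0 .
\end{equation}
This is the two-phase Hele-Shaw problem studied by Kim and Tong \cite{KT}. For equal mobilities, the limit has been justified in \cite{BPPS,LX,David}. For different mobilities it has, to our knowledge, remained formal, even in one dimension.

Our main result, Theorem \ref{th:main}, justifies this limit in every dimension. The initial data need not be smooth, small, or segregated. To see the difficulty, add the two equations in \eqref{eq:system}:
\begin{equation}\label{eq:total}
\partial_t\rho=\nabla\cdot\Big(\frac{M}{a}\,\rho\,\nabla p\Big)+R,
\qquad M=\frac{\mu_1u_1+\mu_2u_2}{\rho},\qquad R=R_1+R_2 .
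\end{equation}
This is an inhomogeneous porous medium equation of the kind treated by Sulak and Turanova \cite{ST}. However, the mean mobility $M$ is now an unknown. It jumps where the populations meet, and it may oscillate as $m\to\infty$: the simulations in \cite{LLP} show fingers when the more mobile cells push the less mobile ones. An oscillating coefficient normally makes $\nabla p$ oscillate too, and then changes the limiting equation. We prove that this does not happen here.

We also show that the limit problem cannot, in general, be reduced to the motion of sharp interfaces. By Theorem \ref{th:mix}, wherever the more mobile population initially displaces the less mobile one, the two populations overlap immediately.

\subsection{Notation and assumptions}\label{ss:assumptions}

We fix $d\ge1$ and $T>0$, and write $Q_T=\R^d\times(0,T)$. The symbols $\nabla$ and $\Delta$ refer to $x$ only. We set $M=\mu_1$ where $\rho=0$, so that $\mu_1\le M\le\mu_2$ everywhere. The exponent $m$ runs through a sequence tending to infinity. Constants $C$ depend neither on $m$ nor on the viscosity $\ep$ introduced below.

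\begin{Assump}[Coefficients]\label{A:coef}
There are $\Lambda,p_H>0$ with the following properties. The function $a$ is measurable and $1/\Lambda\le a\le\Lambda$. The functions $\Phi_{ik}:Q_T\times[0,p_H]\to[-\Lambda,\Lambda]$ are measurable in $(x,t)$ and continuous in $p$, and $\Phi_{12},\Phi_{21}\ge0$. The net growth rates $G_k=\Phi_{1k}+\Phi_{2k}$ are nonincreasing in $p$ and satisfy $G_k(x,t,p_H)\le0$.
\end{Assump}

\begin{Assump}[Initial data]\label{A:data}
The initial data $u^0_{i,m}\in L^1(\R^d)$ are nonnegative, satisfy $(u^0_{1,m}+u^0_{2,m})^m\le p_H$, and converge in $L^1(\R^d)$ to $u_i^0$ as $m\to\infty$.
\end{Assump}

A \emph{weak solution} of \eqref{eq:system} consists of nonnegative $u_1,u_2\in L^\infty(0,T;L^1\cap L^\infty(\R^d))$ and of $p\in L^2(0,T;H^1(\R^d))$ with $0\le p\le p_H$, which satisfy the equations and the initial conditions against test functions in $C_c^\infty(\R^d\times[0,T))$.

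Systems of this type have a hyperbolic part, and we select solutions in the usual way. For $0<\ep\le1$, a \emph{viscous solution} is a weak solution of
\begin{equation}\label{eq:viscous}
\partial_t u_i=\mu_i\nabla\cdot\Big(\frac{u_i}{a}\nabla p\Big)+\ep\Delta u_i+R_i,
\qquad p=\rho^m,\qquad u_i(\cdot,0)=u^0_{i,m},
\end{equation}
with $u_i\in L^2(0,T;H^1(\R^d))$. A \emph{vanishing viscosity solution} is a weak limit in $L^2(Q_T)$ of viscous solutions $(u_1,u_2,p)$, with $m$ fixed and $\ep\to0$. We will check that such limits exist and are weak solutions of \eqref{eq:system}, \eqref{eq:law}; see Lemma \ref{lem:exist} and Proposition \ref{prop:compact}.

\subsection{Main Results}

\begin{Th}[Convergence and complementarity relation]\label{th:main}
Let Assumptions \ref{A:coef} and \ref{A:data} hold. For each $m$, let $(u_{1,m},u_{2,m},p_m)$ be either a vanishing viscosity solution, or a viscous solution with viscosity $\ep_m$, where $\ep_m\to0$. Then, along a subsequence,
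\[
u_{i,m}\wto u_i\ \text{ weakly-$*$ in }L^\infty(Q_T),
\qquad p_m\to p\ \text{ strongly in }L^2(0,T;H^1(\R^d)).
\]
The limit is a weak solution of \eqref{eq:system}, \eqref{eq:graph} with initial data $u_1^0,u_2^0$. It satisfies \eqref{eq:compl} in the sense that
\begin{equation}\label{eq:complweak}
\iint_{Q_T}\frac{\rho M}{a}\nabla p\cdot\nabla(\zeta p)=\iint_{Q_T}\zeta pR
\qquad\text{for all }\zeta\in C_c^\infty(Q_T).
\end{equation}
\end{Th}

\begin{Rem}[Existence for the limit problem]
Let $u_1^0,u_2^0\ge0$ be any integrable functions with $u_1^0+u_2^0\le1$. Taking $u^0_{i,m}=\min\{1,p_H^{1/m}\}\,u_i^0$, we obtain a weak solution of \eqref{eq:system}, \eqref{eq:graph}, \eqref{eq:compl} with these data, on any time interval.
\end{Rem}

For the second part of the next theorem we specialize to a sharp initial interface.

\begin{Assump}[Sharp interface]\label{A:interface}
We have $a\equiv1$, and $G_1,G_2$ are nonnegative and depend only on $p$. A smooth closed hypersurface $\Sigma\subset\Omega$ separates a bounded smooth domain $\Omega$ into open sets $\Omega_1$ and $\Omega_2$, and $u_i^0=\one_{\Omega_i}$.
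\end{Assump}

In this situation, the initial pressure is the unique $p^0\in H^1_0(\Omega)$ with values in $[0,p_H]$ such that
\begin{equation}\label{eq:p0}
-\nabla\cdot\big((\mu_1u_1^0+\mu_2u_2^0)\nabla p^0\big)=G_1(p^0)u_1^0+G_2(p^0)u_2^0\quad\text{in }\Omega .
\end{equation}
This is a transmission problem with bounded right-hand side, so $p^0$ is $C^1$ up to $\Sigma$ from either side (see, e.g., \cite{LV}). Let $\mathbf n$ be the unit normal to $\Sigma$ that points into $\Omega_1$. The initial normal velocity of the interface is
\[
\mathcal V=-\mu_1\,\partial_{\mathbf n}p^0\big|_{\Omega_1}=-\mu_2\,\partial_{\mathbf n}p^0\big|_{\Omega_2}.
\]
The Saffman-Taylor stability condition is violated where $\mathcal V>0$.

\begin{Th}[Segregation and mixing]\label{th:mix}
Let $(u_1,u_2,p)$ be any limit obtained in Theorem \ref{th:main}.
\begin{enumerate}[(i)]
\item If $\rho=1$ and $u_1u_2=0$ almost everywhere in an open set $O\subset Q_T$, then
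\begin{equation}\label{eq:ABlimit}
\nabla\cdot(a^{-1}\nabla p)\ge-C\quad\text{in }\mathcal D'(O).
\end{equation}
\item If Assumption \ref{A:interface} holds, $x_0\in\Sigma$, and $\mathcal V(x_0)>0$, then for every $r\in(0,T)$ we have $u_1u_2>0$ on a subset of $B_r(x_0)\times(0,r)$ of positive measure.
\end{enumerate}
\end{Th}

Part (ii) always applies to a tumor that is more mobile than the inert tissue around it, that is, when $\partial\Omega_2=\Sigma$, $G_1\equiv0$, and $G_2(0)>0$. Indeed, then $\int_\Sigma\mathcal V=\int_{\Omega_2}G_2(p^0)$. If this integral were zero, \eqref{eq:p0} would give $p^0=0$, contradicting $G_2(0)>0$.

\begin{Rem}[Scope]
We do not prove uniqueness of the limit or strong convergence of the densities, and we do not identify the limit with the classical solution of \cite{KT} in the stable case. The proof uses the fact that there are only two mobilities.
\end{Rem}

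\subsection{Strategy of proof}

Everything rests on the strong convergence of $\nabla p_m$. In \cite{ST}, the analogous convergence is obtained using a one-sided estimate of Aronson-B\'enilan type \cite{AB}, in which the Laplacian of the pressure is replaced by a divergence with a weight adapted to the inhomogeneity. The computations of \cite{ST} differentiate the coefficients several times, so they cannot be applied to \eqref{eq:total}. In fact, the proof of Theorem \ref{th:mix}(ii) shows that \eqref{eq:ABlimit} can fail. In our estimates the weight depends on the solution, and we allow a time derivative on the right-hand side. They form a one-parameter family (Proposition \ref{prop:AB}). In the saturated region they formally read
\begin{equation}\label{eq:formalAB}
\nabla\cdot\Big(\frac{\mu_1\mu_2}{a}(1-sM)_+\nabla p\Big)\ge\partial_t\Big(\frac1s-M\Big)_+-C,
\qquad \frac1{\mu_2}<s<\frac1{\mu_1}.
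\end{equation}

We use the whole family at once. Pairing the estimates for two nearby values of $s$ and integrating in $s$, we express the local defect in the energy dissipation as the integral of a square (Lemma \ref{lem:coercive}). So the defect is nonnegative, and we show that it vanishes only if $\nabla p_m$ converges strongly. On the other hand, the energy balance shows that the integral of the defect is nonpositive. The local sign is essential: we have no a priori compactness of $p_m$ in time, so we can pass to the limit in the energy balance only after integrating over all of $\R^d$.

\subsection{Literature review}

For one population, the incompressible limit with growth goes back to Perthame, Quir\'os, and V\'azquez \cite{PQV}. Integral versions of the Aronson-B\'enilan estimate were developed in \cite{GPS,BPPS,DS}, and were carried over to smooth inhomogeneous media in \cite{ST}. For several populations with equal mobilities, the limit was obtained in one dimension by Bubba, Perthame, Pouchol, and Schmidtchen \cite{BPPS}, and in all dimensions by Liu and Xu \cite{LX} and David \cite{David}; see also Jacobs \cite{Jacobs}. Step 2 in the proof of Proposition \ref{prop:compact} follows the energy arguments of these last three works, and the treatment of the reaction term there is David's. When $\mu_1=\mu_2$, that step already gives the compactness.

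Less is known for different mobilities. For the compressible system, there are segregated solutions in one dimension \cite{BGHP}, local classical solutions \cite{DHJ}, and measure-valued solutions \cite{HJ}. The work closest to ours is that of Elbar \cite{Elbar}, who constructs weak solutions on the one-dimensional torus for $p=\rho$; a related result for different drifts is due to Skrzeczkowski \cite{Sk}. Elbar also works with the variable $M$ and with a family of balance laws, and he concludes with the one-dimensional div-curl argument of Tartar \cite{Tartar}. Neither \cite{Elbar} nor \cite{Sk} treats the incompressible limit. That limit is taken formally for traveling waves in \cite{FCCL}.

For the limit problem, Kim and Tong \cite{KT} prove local well-posedness in the plane for nearly radial interfaces in the stable regime. In the saturated region, the limit system has the form of Otto's relaxation of the Muskat problem \cite{Otto}. Mixing zones for unstable Muskat interfaces are constructed by other methods in \cite{CFG,LM}.

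Some of our tools are classical. The functions in \eqref{eq:formalAB} are analogues of the Kruzhkov-type entropies of Temple systems \cite{Temple}. The relation \eqref{eq:symmetry} below is a multidimensional substitute for Tartar's commutation relation. We freeze coefficients by the blow-up method of Fonseca and M\"uller \cite{FM}.

\subsection{Outline}

Section \ref{s:basic} constructs viscous solutions and collects the elementary bounds. Section \ref{s:stronger} contains the estimates of Aronson-B\'enilan type and derives from them the strong convergence of the pressure. Theorems \ref{th:main} and \ref{th:mix} are proved in Section \ref{s:main}.

\section{Basic estimates}\label{s:basic}

Assumptions \ref{A:coef} and \ref{A:data} are in force from now on. A viscous solution is bounded and has $u_i\in L^2(0,T;H^1)$ and $\partial_tu_i\in L^2(0,T;H^{-1})$. Hence the usual chain rule applies to functions of $(u_1,u_2)$, and we use it without further comment. We write $\rho_H=p_H^{1/m}$, and note that $\rho_H\le\max\{1,p_H\}$.

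\begin{Lemma}[Viscous solutions]\label{lem:exist}
For every $m\ge2$ and $0<\ep\le1$ there is a viscous solution.
\end{Lemma}

\begin{proof}
Given $w=(w_1,w_2)\in L^2(Q_T)^2$, define the truncations
\[
\hat u_i=\frac{\rho_H\,(w_i)_+}{\max\{\rho_H,(w_1)_++(w_2)_+\}},\qquad \hat\rho=\hat u_1+\hat u_2\le\rho_H .
\]
Put $A_i=\mu_ia^{-1}m\hat\rho^{\,m-1}\hat u_i$ and $\hat R_i=\sum_k\Phi_{ik}(x,t,\hat\rho^{\,m})\hat u_k$. With the given initial data, solve in turn the linear problems
\[
\partial_t\rho=\nabla\cdot\big((\ep+A_1+A_2)\nabla\rho\big)+\hat R_1+\hat R_2,
\qquad
\partial_tu_i=\ep\Delta u_i+\nabla\cdot(A_i\nabla\rho)+\hat R_i .
\]
Uniqueness for the heat equation gives $u_1+u_2=\rho$. For some $L=L(m,\ep)$, the energy estimates for $U=(u_1,u_2)$ read
\[
\|U(t)\|_{L^2}^2+\int_0^t\|\nabla U\|_{L^2}^2\le L\Big(1+\int_0^t\|w\|_{L^2}^2\Big).
\]
So $w\mapsto U$ preserves the convex set $\{w:\|w(t)\|_{L^2}^2\le Le^{Lt}\text{ for a.e. }t\}$, which is closed in $L^2_{\rm loc}(\R^d\times[0,T])$. In this topology the image is relatively compact, by the Aubin-Lions lemma. The map is continuous, because the coefficients are bounded continuous functions of $w$ and the linear problems have unique solutions. The Schauder-Tychonoff theorem provides a fixed point.

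At the fixed point, $A_i=0$ and $\hat R_i\ge0$ on $\{u_i<0\}$, so testing with $\min\{u_i,0\}$ gives $u_i\ge0$. On $\{\rho>\rho_H\}$ we have $\hat\rho^{\,m}=p_H$ and hence $\hat R_1+\hat R_2\le0$, so testing with $(\rho-\rho_H)_+$ gives $\rho\le\rho_H$. Thus $\hat u_i=u_i$, and \eqref{eq:viscous} holds. The bound in $L^\infty(0,T;L^1)$ follows from the first paragraph of the next proof, which does not assume it.
\end{proof}

\begin{Lemma}[Basic estimates]\label{lem:basic}
Every viscous solution satisfies:
\begin{enumerate}[(i)]
\item\label{it:mass} $p\le C\rho\le C$, and $\|\rho(t)\|_{L^1(\R^d)}\le C$ for all $t$;
\item\label{it:grad} $\|\nabla p\|_{L^2(Q_T)}\le C$, and $\iint_{\{\rho<\theta\}}|\nabla p|^2\le C\theta$ for $0<\theta<1$;
\item\label{it:tail} $\int_{|x|>r}\rho(x,t)\,dx\to0$ as $r\to\infty$, uniformly in $t$, $m$, and $\ep$;
\item\label{it:visc} $\ep\iint_{B_r\times(0,T)}|\nabla u_i|^2\le C(r)$ for every $r>0$.
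\end{enumerate}
\end{Lemma}

\begin{proof}
The pointwise bounds follow from $\rho\le\rho_H$. Test the equation for $\rho$ with $\zeta=\exp(-\delta\sqrt{1+|x|^2})$, where $0<\delta<1$. This gives
\[
\frac d{dt}\int\rho\zeta\le C\int\rho\zeta+C\delta\int\rho|\nabla p| .
\]
Since $\rho|\nabla p|\in L^1(Q_T)$, Gronwall's inequality and the limit $\delta\to0$ yield (\ref{it:mass}).

Next, test with $\min\{\rho,\theta\}^{m-1}$, for any $\theta>0$. The primitive of this function of $\rho$ lies between $0$ and $\theta^{m-1}\rho$. Dropping the viscous term, which has a favorable sign, we find
\[
\frac{m-1}{m}\iint_{\{\rho<\theta\}}\frac Ma|\nabla p|^2
\le\theta^{m-1}\big(\|\rho(0)\|_{L^1}+\|R\|_{L^1(Q_T)}\big)\le C\theta^{m-1}.
\]
This contains the second bound in (\ref{it:grad}), and letting $\theta\downarrow\rho_H$ gives the first.

Now $\rho$, $\rho\nabla p$, and $R$ are bounded in $L^1(Q_T)$. We may therefore test with $\chi(x/r)$, where $\chi$ is smooth, takes values in $[0,1]$, vanishes on $B_1$, and equals $1$ outside $B_2$. For $r\ge1$, Gronwall's inequality gives
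\[
\int_{|x|>2r}\rho(t)\le C\int_{|x|>r}\rho(0)+\frac Cr .
\]
As the initial data converge in $L^1$, (\ref{it:tail}) follows.

Finally, let $0\le\zeta\in C_c^\infty(\R^d)$ equal $1$ on $B_r$. For $0<\delta<1$, let $H(z)=\int_0^z\log(\xi+\delta)\,d\xi$. Test the equation for $u_i$ with $\mu_i^{-1}\zeta\log(u_i+\delta)$ to get
\begin{multline*}
\frac{\ep}{\mu_i}\iint\zeta\frac{|\nabla u_i|^2}{u_i+\delta}
+\iint\frac\zeta a\,\frac{u_i}{u_i+\delta}\nabla u_i\cdot\nabla p
=-\frac1{\mu_i}\Big[\int\zeta H(u_i)\Big]_0^T+\frac\ep{\mu_i}\iint H(u_i)\Delta\zeta\\
-\iint\frac{u_i\log(u_i+\delta)}a\nabla p\cdot\nabla\zeta
+\frac1{\mu_i}\iint\zeta R_i\log(u_i+\delta).
\end{multline*}
The right-hand side is at most $C(r)$, uniformly in $\delta$; in the last term we use $\Phi_{12},\Phi_{21}\ge0$. Sum over $i$ and let $\delta\to0$. The sum of the second terms on the left tends to $\iint\zeta a^{-1}\nabla\rho\cdot\nabla p\ge0$. Since $u_i+\delta\le C$, we obtain (\ref{it:visc}).
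\end{proof}

\section{Stronger estimates on the pressure}\label{s:stronger}

\subsection{A family of Aronson-B\'enilan estimates}

For $c>0$, let $\kappa_c:[0,\infty)\to[0,\infty)$ be the inverse of the convex increasing function $\kappa\mapsto\kappa+c\,\kappa^{\mu_2/\mu_1}$. Thus $(\kappa_c(\rho),\rho-\kappa_c(\rho))$ is the point of total density $\rho$ on the curve $u_2=c\,u_1^{\mu_2/\mu_1}$. Define
\[
\nu_c(\rho)=\mu_1\kappa_c(\rho)+\mu_2\big(\rho-\kappa_c(\rho)\big),\qquad s_c(\rho)=\frac{\rho}{\nu_c(\rho)},
\]
with $s_c(0)=1/\mu_1$. For fixed $\rho>0$, the map $c\mapsto s_c(\rho)$ is continuous from $(0,\infty)$ onto $(1/\mu_2,1/\mu_1)$. Our weights are built from
\begin{equation}\label{eq:h}
h_c=(\mu_2-\mu_1)\big(u_1-\kappa_c(\rho)\big)_+=\rho\,\Big(\frac1{s_c(\rho)}-M\Big)_+ .
\end{equation}

\begin{Prop}[Estimates of Aronson-B\'enilan type]\label{prop:AB}
For every viscous solution and every $c>0$,
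\begin{equation}\label{eq:AB}
\nabla\cdot\Big(\frac{\mu_1\mu_2}{a}\,s_c(\rho)\,h_c\,\nabla p\Big)\ge\partial_th_c-\ep\Delta h_c-C
\qquad\text{in }\mathcal D'(Q_T).
\end{equation}
\end{Prop}

\begin{proof}
We drop the subscript $c$ and put $y=u_1-\kappa(\rho)$. The function $\kappa$ is concave and $C^1$ on $[0,\infty)$, and smooth on $(0,\infty)$. Differentiating its defining relation gives $\kappa'=\mu_1\kappa/\nu\in(0,1)$ for $\rho>0$. Since $\rho M=\nu-(\mu_2-\mu_1)y$, we have
\[
\mu_1u_1-\kappa'\rho M=\big(\mu_1+(\mu_2-\mu_1)\kappa'\big)\,y=\mu_1\mu_2\,s(\rho)\,y .
\]
Consequently, the fluxes $Z_1=\mu_1a^{-1}u_1\nabla p+\ep\nabla u_1$ of $u_1$ and $Z=a^{-1}\rho M\nabla p+\ep\nabla\rho$ of $\rho$ satisfy
\begin{equation}\label{eq:fluxy}
Z_1-\kappa'Z=\frac{\mu_1\mu_2}{a}s(\rho)\,y\,\nabla p+\ep\nabla y .
\end{equation}

Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,\delta]$, $\Theta'=1$ on $[2\delta,\infty)$, and $\Theta''\le C/\delta$. Since $y\ge\delta$ forces $\rho\ge\delta$, the quantity $\Theta(y)$ is a smooth function of $(u_1,u_2)\in[0,\infty)^2$. Take $0\le\varphi\in C_c^\infty(Q_T)$. We test the equation for $u_1$ with $\Theta'(y)\varphi$, test the equation for $\rho$ with $\kappa'(\rho)\Theta'(y)\varphi$, and subtract:
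\[
-\iint\Theta(y)\,\partial_t\varphi
=-\iint(Z_1-\kappa'Z)\cdot\nabla\big(\Theta'(y)\varphi\big)
+\iint\Theta'(y)\,\varphi\,\big(\kappa''\,Z\cdot\nabla\rho+R_1-\kappa'R\big).
\]
Here $\kappa''\le0$, $Z\cdot\nabla\rho\ge0$, and $|R_1-\kappa'R|\le C$. We insert \eqref{eq:fluxy} and discard the nonpositive term $-\ep\,\Theta''|\nabla y|^2\varphi$. Using also $|y\,\Theta''(y)|\le C\one_{\{\delta\le y\le2\delta\}}$, we arrive at
\[
-\iint\Theta(y)(\partial_t\varphi+\ep\Delta\varphi)
+\iint\frac{\mu_1\mu_2}{a}s(\rho)\,y\,\Theta'(y)\,\nabla p\cdot\nabla\varphi
\le C\iint\varphi+C\iint_{\{\delta\le y\le2\delta\}}\varphi\,|\nabla p||\nabla y| .
\]
As $\delta\to0$, the last integral vanishes by dominated convergence, while $\Theta(y)$ and $y\,\Theta'(y)$ converge uniformly to $y_+$. Multiplying by $\mu_2-\mu_1$ gives \eqref{eq:AB}.
\end{proof}

The range $0\le s\le1/\mu_2$ is covered by linear combinations of the equations. For such $s$, let
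\begin{equation}\label{eq:ell}
\ell_s=\mu_2(1-s\mu_1)u_1+\mu_1(1-s\mu_2)u_2=\rho\,(\mu_1+\mu_2-\mu_1\mu_2s-M).
\end{equation}
Since $1-sM\ge0$, it follows directly from \eqref{eq:viscous} that
\begin{equation}\label{eq:ABlinear}
\nabla\cdot\Big(\frac{\mu_1\mu_2}{a}\,\rho\,(1-sM)_+\nabla p\Big)\ge\partial_t\ell_s-\ep\Delta\ell_s-C .
\end{equation}

\subsection{A lower bound for the dissipation}

We now study \eqref{eq:AB} and \eqref{eq:ABlinear} with frozen coefficients. For $s\ge0$ and $M\in[\mu_1,\mu_2]$, define
\[
\psi^s(M)=-\min\{M,1/s\},\qquad \eta^s(M)=(1-sM)_+=1+s\,\psi^s(M),
\]
where $\psi^0(M)=-M$. Both functions are Lipschitz in $s$, uniformly in $M$. For $s\ge1/\mu_1$, the function $\psi^s$ is constant and $\eta^s=0$. Let $\B$ be the open unit ball of $\R^d\times\R$. In the next lemma, $e$ stands for the limiting pressure gradient at a point, and $v_j$ for the oscillation around it.

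\begin{Lemma}[Coercivity]\label{lem:coercive}
Let $\sigma>0$ and $e\in\R^d$, and let $\mathcal S$ be a dense subset of $[0,1/\mu_1]$ containing $0$. Let $M_j:\B\to[\mu_1,\mu_2]$ be measurable. Let $\omega_j\ge0$ be bounded in $L^\infty(\B)$, with $\omega_j\to1$ in $L^1(\B)$. Let $v_j$ be spatial gradients with $v_j\wto0$ in $L^2(\B)$.

Assume that for each $s\in\mathcal S$ there are functions $b_j^s$ bounded in $L^\infty(\B)$, vector fields $F_j^s$ bounded in $L^2(\B)$, and numbers $\alpha_j^s\to0$, such that $b_j^s$ and $F_j^s$ converge weakly to constants and
\begin{gather}
b_j^s-\psi^s(M_j)\to0\quad\text{and}\quad F_j^s-\eta^s(M_j)(e+v_j)\to0\quad\text{in }L^1(\B),\label{eq:H1}\\
\sigma\nabla\cdot F_j^s\ge\partial_tb_j^s-\alpha_j^s\quad\text{in }\mathcal D'(\B).\label{eq:H2}
\end{gather}
Fix $\zeta\in C_c^\infty(\B)$, and let
\[
I_j=\iint\zeta^2\,\omega_jM_j\,(e+v_j)\cdot v_j .
\]
Then $\liminf_jI_j\ge0$. Moreover, if $I_j\to0$, then $\zeta v_j\to0$ in $L^1(\B)$.
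\end{Lemma}

\begin{proof}
We usually omit the index $j$, and write $\psi^s,\eta^s$ for $\psi^s(M_j),\eta^s(M_j)$. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\R^{d+1})$, and $o(1)$ refers to $j\to\infty$. Let $\PP=\nabla\Delta^{-1}\nabla\cdot$ be the orthogonal projection onto spatial gradients. By the Calder\'on-Zygmund theorem, it is also bounded on $L^4$.

For $s\in\mathcal S$, the functions $\psi^s$ converge weakly to a constant $\bar\psi^s$, which is also the limit of $b^s$. By Lipschitz continuity in $s$, such a constant limit exists for every $s\ge0$. Define
\[
z^s=\PP\big(\zeta(\psi^s-\bar\psi^s)\,e\big),\qquad V=\zeta\sqrt{\omega}\,v,\qquad y^s=M\,\one_{\{sM<1\}}V .
\]
Then $z^s\wto0$, and $z^s=0$ for $s\ge1/\mu_1$. In addition,
\begin{equation}\label{eq:zbounds}
\|z^s\|+\|z^s\|_{L^4}+\|V\|\le C,\qquad\|z^s-z^{s'}\|\le C|s-s'|,\qquad\|V-\zeta v\|_{L^{4/3}}=o(1).
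\end{equation}
The heart of the proof is the identity
\begin{equation}\label{eq:square}
I_j=\int_0^\infty\|z^s-y^s\|^2\,ds+o(1).
\end{equation}

\emph{Step 1: localization.} Let $s\in\mathcal S$. By \eqref{eq:H2}, $\alpha^s-\partial_tb^s+\sigma\nabla\cdot F^s$ is a nonnegative measure. It tends to zero in $\mathcal D'(\B)$, because $b^s$ and $F^s$ converge weakly to constants. Hence its mass on compact sets tends to zero. It follows that $f^s=\zeta(b^s-\bar\psi^s)$ satisfies
\begin{equation}\label{eq:f}
\partial_tf^s=\sigma\nabla\cdot(\zeta F^s)+q^s+\pi^s ,
\end{equation}
where $q^s=(b^s-\bar\psi^s)\partial_t\zeta-\sigma F^s\cdot\nabla\zeta$ is bounded in $L^2$, the measures $\pi^s$ tend to zero in total variation, and all terms are supported in $\operatorname{supp}\zeta$.

Let $\Gamma$ be the even fundamental solution of $\Delta$ on $\R^d$, and let $\K f=(e\cdot\nabla\Gamma)*f$, with convolution in $x$. The kernel is odd and locally integrable. So, on bounded functions with compact support, $\K$ is antisymmetric and $\nabla\K f=\PP(fe)$. Also, $\K f^s$ is bounded in $L^\infty$. We claim that
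\begin{equation}\label{eq:fcompact}
f^s\to0\ \text{ in }L^2(\R;H^{-1}(\R^d)),\qquad\K f^s\to0\ \text{ in }L^2(\B).
\end{equation}
To see this, mollify $f^s$ in $x$ at a fixed scale $\tau$. By \eqref{eq:f}, the mollified sequence is bounded in $BV\cap L^\infty(\R^{d+1})$. It has fixed compact support and tends weakly to zero, so it tends to zero in $L^2$, and \eqref{eq:fcompact} holds for it. Since $f^s$ and $\nabla\K f^s$ are bounded in $L^2$, mollification changes the two norms in \eqref{eq:fcompact} by at most $C\tau$. Letting $\tau\to0$ proves the claim.

\emph{Step 2: a symmetry relation.} For $f,g\in C_c^\infty(\R^{d+1})$, the antisymmetry of $\K$ and of $\partial_t$ gives $\la\partial_tf,\K g\ra=\la\partial_tg,\K f\ra$. We apply this to space-time mollifications of $f^s$ and $f^{s'}$, where $s,s'\in\mathcal S$. Then we insert \eqref{eq:f} and remove the mollification. The terms containing $\pi^s$ or $\pi^{s'}$ are bounded by $C$ times their total variation. Those containing $q^s$ or $q^{s'}$ are $o(1)$ by \eqref{eq:fcompact}. Therefore
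\begin{equation}\label{eq:presym}
\la\zeta F^s,\PP(f^{s'}e)\ra-\la\zeta F^{s'},\PP(f^se)\ra=o(1).
\end{equation}
By \eqref{eq:H1}, \eqref{eq:zbounds}, and interpolation, $\PP(f^{s'}e)-z^{s'}\to0$ in $L^2$, and $\zeta F^s-\eta^s(\zeta e+V)\to0$ in $L^{4/3}$. Moreover, $\eta^s=1+s\bar\psi^s+s(\psi^s-\bar\psi^s)$, and $z^{s'}$ is a gradient that tends weakly to zero. Hence
\[
\la\zeta F^s,\PP(f^{s'}e)\ra=\la\eta^s(\zeta e+V),z^{s'}\ra+o(1)=s\la z^s,z^{s'}\ra+\la\eta^sV,z^{s'}\ra+o(1).
\]
Thus \eqref{eq:presym} becomes
\begin{equation}\label{eq:symmetry}
S_j(s,s'):=(s-s')\la z^s,z^{s'}\ra+\la\eta^sV,z^{s'}\ra-\la\eta^{s'}V,z^s\ra\longrightarrow0 .
\end{equation}
The functions $S_j$ are uniformly Lipschitz on $[0,1/\mu_1]^2$, and they vanish when $s\ge1/\mu_1$ or $s'\ge1/\mu_1$. So \eqref{eq:symmetry} holds uniformly in $s,s'\ge0$.

\emph{Step 3: completing the square.} Fix $0<\delta<1/\mu_2$. Shifting the variable of integration in the last term of $S_j$, we find
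\begin{multline*}
\frac1\delta\int_0^\infty S_j(s+\delta,s)\,ds
=\int_0^\infty\la z^{s+\delta},z^s\ra\,ds\\
+\int_\delta^\infty\Big\la\frac{\eta^{s+\delta}-\eta^{s-\delta}}{\delta}V,z^s\Big\ra\,ds
+\frac1\delta\int_0^\delta\la\eta^{s+\delta}V,z^s\ra\,ds .
\end{multline*}
The difference quotient is bounded by $2\mu_2$, and it equals $-2M\one_{\{sM<1\}}$ unless $|s-1/M|\le\delta$. Integrating in $s$ first, we get
\[
\int_\delta^\infty\Big\|\frac{\eta^{s+\delta}-\eta^{s-\delta}}{\delta}V+2y^s\Big\|^2ds\le C\delta\|V\|^2 .
\]
In the other two terms we use \eqref{eq:zbounds} and $\eta^0=1$. Uniformly in $j$, the right-hand side of the identity above is therefore
\[
\int_0^\infty\big(\|z^s\|^2-2\la y^s,z^s\ra\big)\,ds+\la V,z^0\ra+O(\sqrt\delta).
\]
The left-hand side is $o(1)$ by Step 2, and $\delta$ is arbitrary. Since $\int_0^\infty\|y^s\|^2ds=\la MV,V\ra$, we conclude that
\begin{equation}\label{eq:almost}
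\int_0^\infty\|z^s-y^s\|^2\,ds=\la MV,V\ra-\la V,z^0\ra+o(1).
\end{equation}

It remains to compute $\la V,z^0\ra$. As $v$ is a gradient, the curl of $\zeta v$ is $\nabla\zeta\wedge v$, which is bounded in $L^2$. Hence $\zeta v-\PP(\zeta v)$ is bounded in $L^2(\R;H^1)$. On the other hand, $\zeta(\psi^0-\bar\psi^0)\to0$ in $L^2(\R;H^{-1})$, by \eqref{eq:H1} and \eqref{eq:fcompact}. Using also \eqref{eq:zbounds}, $\psi^0=-M$, $v\wto0$, and $\omega\to1$ in $L^2$, we obtain
\begin{align*}
\la V,z^0\ra&=\la\PP(\zeta v),\zeta(\psi^0-\bar\psi^0)e\ra+o(1)\\
&=\la\zeta v,\zeta(\psi^0-\bar\psi^0)e\ra+o(1)
=-\iint\zeta^2\omega M\,e\cdot v+o(1).
\end{align*}
Since $\la MV,V\ra=\iint\zeta^2\omega M|v|^2$, this turns \eqref{eq:almost} into \eqref{eq:square}. In particular, $\liminf_jI_j\ge0$.

\emph{Step 4: the case of equality.} Suppose that $I_j\to0$. The point is that $z^s$ is Lipschitz in $s$, whereas $y^s$ jumps at $s=1/M$. For $0<\delta<1/\mu_2$, we have
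\[
\int_0^\infty\|y^{s+\delta}-y^s\|^2\,ds=\delta\,\|MV\|^2,\qquad
\int_0^\infty\|z^{s+\delta}-z^s\|^2\,ds\le C\delta^2 .
\]
By \eqref{eq:square} and the triangle inequality, $\limsup_j\|MV\|^2\le C\delta$. Thus $V\to0$ in $L^2$, and \eqref{eq:zbounds} gives $\zeta v\to0$ in $L^1$.
\end{proof}

\subsection{Strong convergence of the pressure}

The case of interest in the next proposition is $m_n\to\infty$. We also allow a fixed exponent, because the same proof then gives the properties of vanishing viscosity solutions that we need.

\begin{Prop}[Compactness]\label{prop:compact}
Let $(u_{1,n},u_{2,n},p_n)$ be viscous solutions with viscosities $\ep_n\to0$ and exponents $m_n$. Assume that either $m_n\to\infty$ or $m_n=m$ for all $n$. Then, along a subsequence, $u_{i,n}\wto u_i$ weakly-$*$ in $L^\infty(Q_T)$ and $p_n\to p$ strongly in $L^2(0,T;H^1(\R^d))$. The limit is a weak solution of \eqref{eq:system} with the limiting initial data. It satisfies \eqref{eq:graph} in the first case and \eqref{eq:law} in the second.
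\end{Prop}

\begin{proof}
We pass to subsequences freely. We write $\rho_n$, $M_n$, and $R_n$ for the quantities $\rho$, $M$, and $R$ of \eqref{eq:total} along the sequence, and $J_n=a^{-1}\rho_nM_n\nabla p_n$.

\emph{Step 1: weak limits.} By Lemma \ref{lem:basic}, we may assume that $u_{i,n}\wto u_i$ weakly-$*$ in $L^\infty(Q_T)$, that $p_n\wto p$ in $L^2(0,T;H^1)$, and that $J_n\wto J$ and $R_n\wto\bar R$ in $L^2(Q_T)$. Then $\rho=u_1+u_2$ satisfies
\begin{equation}\label{eq:limitrho}
\partial_t\rho=\nabla\cdot J+\bar R\quad\text{in }L^2(0,T;H^{-1}(\R^d)).
\end{equation}
For every $r$, the derivatives $\partial_tu_{i,n}$ are bounded in $L^2(0,T;H^{-1}(B_r))$. So $u_{i,n}\to u_i$ in $C([0,T];H^{-1}(B_r))$, by the Arzel\`a-Ascoli theorem. In particular, $u_i$ is weakly continuous in time, and $u_{i,n}p_n\to u_ip$ in $\mathcal D'(Q_T)$. By Lemma \ref{lem:basic}(\ref{it:mass}) and (\ref{it:tail}), it follows that
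\begin{equation}\label{eq:product}
u_{i,n}\,(p_n-p)\wto0\quad\text{weakly in }L^1(Q_T).
\end{equation}

If $m_n\to\infty$, then $\rho_n\le p_H^{1/m_n}\to1$, and $(1-\rho_n)p_n\to0$ uniformly. This gives \eqref{eq:graph}. The same upper bound, together with weak convergence, shows that $\rho_n\to1$ in $L^1$ on bounded subsets of $\{\rho=1\}$. If instead $m_n=m$, then
\[
\iint_{B_r\times(0,T)}|\rho_n-\rho|^{m+1}\le\iint_{B_r\times(0,T)}(\rho_n-\rho)(p_n-\rho^m)\longrightarrow0,
\]
which gives \eqref{eq:law}. In both cases,
\begin{equation}\label{eq:rhostrong}
\rho>0\ \text{ on }\{p>0\},\qquad\rho_n\to\rho\ \text{ in }L^1\text{ on bounded subsets of }\{p>0\}.
\end{equation}

\emph{Step 2: the energy balance.} Put $g_n=\nabla p_n-\nabla p$. We show that
\begin{equation}\label{eq:global}
\limsup_{n\to\infty}\iint_{Q_T}J_n\cdot g_n\le0 .
\end{equation}
Let $E_n(\rho)=\int\rho^{m_n+1}/(m_n+1)\,dx$. Set $E=E_n$ if the exponent is fixed, and $E=0$ if $m_n\to\infty$. Testing the equation for $\rho_n$ with $p_n$ gives
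\begin{align}
\iint J_n\cdot\nabla p_n-\iint p_nR_n&\le E_n(\rho_n(0))-E_n(\rho_n(T))\notag\\
&\le E(\rho(0))-E(\rho(T))+o(1).\label{eq:energyn}
\end{align}
The second inequality holds by weak lower semicontinuity if the exponent is fixed, and because $0\le E_n(\rho_n(t))\le C/m_n$ otherwise.

For the limit, extend $\rho$ by $\rho(t)=\rho(T)$ for $t>T$. For $\tau>0$ and almost every $t\in(0,T)$,
\[
\int p(t)\,\big(\rho(t+\tau)-\rho(t)\big)\,dx\le E(\rho(t+\tau))-E(\rho(t)).
\]
This follows from convexity if the exponent is fixed, and from \eqref{eq:graph} otherwise. We divide by $\tau$ and integrate over $(0,T)$. The right-hand side becomes $E(\rho(T))-\tau^{-1}\int_0^\tau E(\rho(t))\,dt$. Letting $\tau\to0$, and using \eqref{eq:limitrho} and lower semicontinuity at $t=0$, we get
\[
-\iint J\cdot\nabla p+\iint p\bar R\le E(\rho(T))-E(\rho(0)).
\]
We add this to \eqref{eq:energyn}. Since $G_k$ is nonincreasing in $p$, the result is
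\[
\iint J_n\cdot g_n\le\iint(p_n-p)R_n+o(1)\le\sum_{k=1}^2\iint G_k(x,t,p)\,u_{k,n}\,(p_n-p)+o(1).
\]
Now \eqref{eq:global} follows from \eqref{eq:product}.

\emph{Step 3: the sign of the local defect.} Write
\begin{equation}\label{eq:split}
J_n\cdot g_n=\frac{\rho_nM_n}{a}|g_n|^2+\frac{\rho_nM_n}{a}\,g_n\cdot\nabla p .
\end{equation}
We may assume that the first term converges vaguely to a finite measure $D_1\ge0$ on $Q_T$. We may also assume that $a^{-1}\rho_nM_ng_n$ converges weakly in $L^2(Q_T)$, and that $|g_n|\wto\gamma$ in $L^2(Q_T)$. Then the second term converges weakly in $L^1(Q_T)$ to a function $D_2$ with
\begin{equation}\label{eq:D2}
|D_2|\le C\gamma\,|\nabla p| .
\end{equation}
Let $D$ be the density of the absolutely continuous part of $D_1+D_2$. By \eqref{eq:global}, $\iint_{Q_T}D\le0$. Almost everywhere on $\{p=0\}$ we have $\nabla p=0$, and hence $D\ge0$. We claim that
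\begin{equation}\label{eq:claim}
\text{at almost every point of }\{p>0\}:\qquad D\ge0,\ \text{ and }\ D=0\text{ only if }\gamma=0 .
\end{equation}

To prove this, let $\beta_n$ be any one of the following countably many functions of the $n$-th solution: $h_c$ with $c>0$ rational, or $\ell_s$ with $s\in[0,1/\mu_2]$ rational. Let $\hat s_n=s_c(\rho_n)$ in the first case and $\hat s_n=s$ in the second, and put
\[
W_n=\frac{\mu_1\mu_2}{a}\,\rho_n\,(1-\hat s_nM_n)_+\nabla p_n+\ep_n\nabla\beta_n .
\]
The estimates \eqref{eq:AB} and \eqref{eq:ABlinear} say that
\begin{equation}\label{eq:betaW}
\nabla\cdot W_n\ge\partial_t\beta_n-C .
\end{equation}
Each $\beta_n$ is a fixed Lipschitz function of $(u_{1,n},u_{2,n})$, so $\ep_n\nabla\beta_n\to0$ in $L^2_{\rm loc}$ by Lemma \ref{lem:basic}(\ref{it:visc}). We may assume that all the $\beta_n$ and $W_n$, as well as $|\rho_n-\rho|$, converge weakly in $L^2_{\rm loc}$, and that $|g_n|^2$ converges vaguely to a finite measure. By \eqref{eq:rhostrong} and the Lebesgue differentiation theorem, almost every $X_0\in\{p>0\}$ has the following properties:
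\begin{itemize}
\item $X_0$ is a Lebesgue point, in the $L^2$ sense, of these weak limits in $L^2_{\rm loc}$ and of $a$, $\rho$, $\nabla p$, and $\gamma$;
\item $\rho(X_0)>0$, and the weak limit of $|\rho_n-\rho|$ vanishes at $X_0$;
\item on the ball of radius $r$ around $X_0$, the limit of $|g_n|^2$ has mass $O(r^{d+1})$, and the measure $D_1+D_2-D(X_0)\,dx\,dt$ has total variation $o(r^{d+1})$.
\end{itemize}
Fix such a point, and let $a_0$, $\rho_0$, and $e$ be the values of $a$, $\rho$, and $\nabla p$ there. Fix also $0\le\zeta\in C_c^\infty(\B)$, not identically zero. For a function $f$, write $f^r(Y)=f(X_0+rY)$ for $Y\in\B$. If we let first $n\to\infty$ and then $r\to0$, then:
\begin{itemize}
\item $a^r\to a_0$, $\rho_n^r\to\rho_0$, $(\nabla p)^r\to e$, and $(\ep_n\nabla\beta_n)^r\to0$ in $L^2(\B)$;
\item $g_n^r$, $\beta_n^r$, and $W_n^r$ stay bounded in $L^2(\B)$ and converge weakly to constants, the constant being $0$ for $g_n^r$;
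\item $\iint\zeta^2(J_n\cdot g_n)^r\to D(X_0)\iint\zeta^2$, and $\iint\zeta\,|g_n^r|\to\gamma(X_0)\iint\zeta$.
\end{itemize}
Weak convergence of a bounded sequence can be checked on countably many test functions. So all of these statements hold along a diagonal sequence $r=r_j\to0$, $n=n_j\to\infty$.

Along this sequence we apply Lemma \ref{lem:coercive}, with mobilities $M_n^r$ and with
\[
\sigma=\frac{\mu_1\mu_2}{a_0},\qquad v_j=g_n^r,\qquad\omega_j=\frac{a_0\,\rho_n^r}{\rho_0\,a^r},\qquad F_j^s=\frac{W_n^r}{\sigma\rho_0}.
\]
For $\beta_n=h_c$ we take $s=s_c(\rho_0)$ and $b_j^s=\beta_n^r/\rho_0-1/s$. For $\beta_n=\ell_s$ we take $b_j^s=\beta_n^r/\rho_0-(\mu_1+\mu_2-\mu_1\mu_2s)$. These values of $s$ include $0$ and are dense in $[0,1/\mu_1]$. Since $\rho_n^r\to\rho_0$, $\omega_j\to1$, and $\hat s_n^{\,r}\to s$ boundedly in measure, the formulas \eqref{eq:h} and \eqref{eq:ell} and the definition of $W_n$ give \eqref{eq:H1}. Rescaling \eqref{eq:betaW} gives \eqref{eq:H2} with $\alpha_j^s=Cr_j/\rho_0$. Finally,
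\[
(J_n\cdot g_n)^r=\frac{\rho_0}{a_0}\,\omega_jM_n^r\,\big((\nabla p)^r+v_j\big)\cdot v_j,
\qquad\text{so that}\qquad I_j\to\frac{a_0}{\rho_0}D(X_0)\iint\zeta^2 .
\]
The lemma shows that $D(X_0)\ge0$, and that $D(X_0)=0$ implies $\gamma(X_0)=0$. This proves \eqref{eq:claim}.

\emph{Step 4: conclusion.} We now know that $D\ge0$ and $\iint D\le0$, so $D=0$ almost everywhere. By \eqref{eq:claim}, $\gamma=0$ almost everywhere on $\{p>0\}$, and \eqref{eq:D2} gives $D_2=0$. Returning to \eqref{eq:global} and \eqref{eq:split}, we find $\iint_{Q_T}\rho_n|g_n|^2\to0$. For $0<\theta<1$, Lemma \ref{lem:basic}(\ref{it:grad}) and \eqref{eq:rhostrong} then yield
\[
\limsup_n\iint_{Q_T}|g_n|^2=\limsup_n\iint_{\{\rho_n<\theta\}}|g_n|^2\le C\theta+2\iint_{\{0<\rho\le\theta\}}|\nabla p|^2 .
\]
Letting $\theta\to0$ shows that $\nabla p_n\to\nabla p$ in $L^2(Q_T)$. Since $p_n-p$ is bounded in $L^\infty(0,T;L^1)$, Nash's inequality
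\[
\|f\|_{L^2(\R^d)}\le C\|\nabla f\|_{L^2(\R^d)}^{d/(d+2)}\|f\|_{L^1(\R^d)}^{2/(d+2)}
\]
shows that $p_n\to p$ in $L^2(Q_T)$ as well. Each nonlinear term in \eqref{eq:viscous} is now the product of a weakly-$*$ convergent density and a factor that converges strongly in $L^2_{\rm loc}$. We may therefore pass to the limit in the weak formulation.
\end{proof}

\section{Proof of the main results}\label{s:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first reduce to viscous solutions. Fix a metric for the weak-$*$ topology on a ball of $L^\infty(Q_T)$ that contains all the densities. Suppose that $(u_{1,m},u_{2,m},p_m)$ is a vanishing viscosity solution, and apply Proposition \ref{prop:compact}, with fixed exponent, to the sequence that defines it. We obtain a viscous solution with viscosity less than $1/m$, whose densities are within $1/m$ of $u_{i,m}$ in this metric, and whose pressure is within $1/m$ of $p_m$ in $L^2(0,T;H^1)$. Replacing one solution by the other affects neither the convergence nor the limit. Proposition \ref{prop:compact}, now with $m\to\infty$, gives every assertion except \eqref{eq:complweak}.

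Let $\varphi\in L^2(0,T;H^1(\R^d))$ be nonnegative, vanish for $t$ near $0$ and $T$, and vanish almost everywhere on $\{\rho<1\}$. For small $\tau$ of either sign, $(\rho(t+\tau)-\rho(t))\,\varphi(t)\le0$. We integrate, divide by $\tau$, and let $\tau\to0$ from each side. As $\partial_t\rho\in L^2(0,T;H^{-1})$, this shows that $\int_0^T\la\partial_t\rho,\varphi\ra\,dt=0$. By \eqref{eq:total}, this means
\begin{equation}\label{eq:variational}
\iint_{Q_T}\frac{\rho M}{a}\nabla p\cdot\nabla\varphi=\iint_{Q_T}R\,\varphi .
\end{equation}
By \eqref{eq:graph}, we may take $\varphi=\zeta p$ with $0\le\zeta\in C_c^\infty(Q_T)$. Every test function is a difference of two nonnegative ones, so \eqref{eq:complweak} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mix}]
(i) By the previous proof, $(u_1,u_2,p)$ is a limit of viscous solutions as in Proposition \ref{prop:compact}. We saw there that $\rho_n\to1$ in $L^1_{\rm loc}(O)$. Being nonnegative, $u_{i,n}$ tends to zero in $L^1$ on bounded subsets of $\{u_i=0\}$. Since $u_1u_2=0$ in $O$, both densities converge in $L^1_{\rm loc}(O)$.

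Take $c=1$ and $s=s_1(1)\in(1/\mu_2,1/\mu_1)$. By \eqref{eq:h}, $h_1$ converges in $L^1_{\rm loc}(O)$ to $(1/s-\mu_1)u_1$. Passing to the limit in \eqref{eq:AB}, and then using \eqref{eq:system}, we obtain in $O$
\[
\mu_1\mu_2s\,\nabla\cdot\Big(\frac{u_1}{a}\nabla p\Big)\ge\partial_tu_1-C\ge\mu_1\nabla\cdot\Big(\frac{u_1}{a}\nabla p\Big)-C .
\]
Since $\mu_2s>1$, this gives $\nabla\cdot(a^{-1}u_1\nabla p)\ge-C$. In $O$ we also have $\mu_2=M+(\mu_2-\mu_1)u_1$, and $\nabla\cdot(a^{-1}M\nabla p)=-R$ by \eqref{eq:total}. Hence
\[
\mu_2\nabla\cdot(a^{-1}\nabla p)=-R+(\mu_2-\mu_1)\nabla\cdot(a^{-1}u_1\nabla p)\ge-C .
\]

(ii) We first show that $\Omega$ remains saturated. Let $0\le\zeta\in C_c^\infty(Q_T)$ and $q=\min\{p/\delta,1\}$. We test \eqref{eq:total} with $\zeta$ and subtract \eqref{eq:variational} for $\varphi=\zeta q$. Since $R\ge0$ and $\nabla p\cdot\nabla q\ge0$, we find
\[
-\iint\rho\,\partial_t\zeta=-\iint\rho M\,\nabla p\cdot\nabla\big(\zeta(1-q)\big)+\iint R\,\zeta(1-q)
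\ge-C\iint_{\{0<p<\delta\}}|\nabla p||\nabla\zeta| .
\]
Letting $\delta\to0$ gives $\partial_t\rho\ge0$. Thus $\rho=1$ in $\Omega\times(0,T)$.

Suppose, for a contradiction, that $u_1u_2=0$ almost everywhere in $B_r(x_0)\times(0,r)$. We may assume that $B_r(x_0)\subset\Omega$. For almost every $t\in(0,r)$, we then have $(1-\rho(t))\,p(t)=0$ and
\[
\|p(t)\|_{H^1(\R^d)}\le C,\qquad-\nabla\cdot\big(M(t)\nabla p(t)\big)=R(t)\ \text{ in }\Omega,\qquad\Delta p(t)\ge-C\ \text{ in }B_r(x_0).
\]
The first of these comes from \eqref{eq:variational} with $\varphi=\zeta(t)\,p$, the second from \eqref{eq:total}, and the third from part (i).

Choose such times $t_k\to0$ for which $p(t_k)$ converges to some $p_*$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$. The functions $u_i(t_k)$ take values in $[0,1]$ and converge weakly to $\one_{\Omega_i}$, so they converge in $L^2_{\rm loc}$. It follows that $p_*=0$ almost everywhere outside $\Omega$. Thus $p_*\in H^1_0(\Omega)$, and $p_*$ solves \eqref{eq:p0}. As $G_1$ and $G_2$ are nonincreasing, that problem has only one solution. Therefore $p_*=p^0$, and $\Delta p^0\ge-C$ in $B_r(x_0)$.

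However, $\Delta p^0$ is the sum of a bounded function and the surface measure on $\Sigma$ with density
\[
\partial_{\mathbf n}p^0\big|_{\Omega_1}-\partial_{\mathbf n}p^0\big|_{\Omega_2}=-\Big(\frac1{\mu_1}-\frac1{\mu_2}\Big)\mathcal V .
\]
This density is negative near $x_0$, which is the desired contradiction.
\end{proof}

\end{document}
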